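# Level crossings of the anharmonic oscillator in the cosmic-string framework

Claude

*Autonomous unpublished manuscript*

**Abstract.** *In this paper, we determine the branch points of the exact energy relation of the sextic anharmonic oscillator near a cosmic string. When the biconfluent Heun series stops at degree $N$, the energies are the $N+1$ roots of a polynomial that depends on the quartic coupling. We prove that its discriminant has $N(N+1)$ distinct zeros, for every $N$, every cone angle and every angular momentum. Thus at most one pair of these levels meets at any complex coupling, and it does so at a square-root branch point. The zeros form two triangular arrays, as Shapiro and Tater observed numerically for the one-dimensional oscillator.*

## 1 Introduction

Sobhani, Hassanabadi and Chung studied the anharmonic oscillator near a cosmic string by means of the biconfluent Heun equation [1]. Cruz Neto and Castro objected to their truncation of the Heun series [2]. The reply [3] kept an energy that is linear in the quartic coupling, under one constraint on the potential. The correct truncation at degree $N$ gives instead an equation of degree $N+1$ for the energy. This is the equation of the quasi-exactly solvable sextic oscillator [4, 5], and it describes a finite part of the spectrum [6].

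Without a centrifugal term, Eremenko and Gabrielov proved that this equation is irreducible [7]. Shapiro and Tater studied the zeros of its discriminant, called level crossings [8]. They noted that these $N(N+1)$ zeros are not necessarily distinct. For $N\le25$ they found numerically rows of $N,N-1,\dots,1$ points in each half-plane, and they conjectured that the monodromy at each point is a transposition. Guzzetti and Rachenkov recently showed that the discriminant has a square factor for certain negative values of the index $\nu$ defined below [9]. To our knowledge, even triple levels had not been excluded for general $N$ in the physical range.

In what follows we prove that the zeros are simple throughout the physical range, and we obtain their triangular arrangement. We describe the equation by asymptotic values, as in [10], using the cross-ratios of [11] and Thurston's grafting construction [12, 13]. Grafting for equations with poles is developed in [14, 15]. Our main inequality adapts the variational method of Scannell and Wolf [16] and of Dumas and Wolf [17].

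## 2 Details of the Derivations

**The energy relation.** We begin with the radial equation

$$\Phi''+\frac1\rho\Phi'+\Big(\varepsilon-k_z^2-\frac{\nu^2}{\rho^2}-a\rho^2-b_v\rho^4-c_v\rho^6\Big)\Phi=0, \tag{2.1}$$

where $c_v>0$ and $\Phi\sim\rho^\nu$ at the origin. Throughout, $\nu\ge0$ or $\nu=-\frac12$. This covers three problems:

- The equation of [1–3] has $\nu=0$ and $a=a_v+l^2\alpha^2$.
- The cone $d\rho^2+\alpha^2\rho^2d\varphi^2$ gives $\nu=|l|/\alpha$ and $a=a_v$.
- The even and odd states of the one-dimensional oscillator of [7, 8] have $\nu=-\frac12$ and $\nu=\frac12$.

With $y=c_v^{1/4}\rho^2$ and $\psi=y^{1/2}\Phi$ we get

$$\psi''=Q\psi,\qquad Q=\frac{(y+b)^2}{4}-\mu-\frac{2\lambda+(\nu+1)b}{2y}+\frac{\nu^2-1}{4y^2}, \tag{2.2}$$

$$b=\frac{b_v}{2c_v^{3/4}},\qquad \mu=\frac{b^2}{4}-\frac{a}{4\sqrt{c_v}},\qquad \lambda=\frac{\varepsilon-k_z^2}{4c_v^{1/4}}-\frac{(\nu+1)b}{2}. \tag{2.3}$$

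The substitution $\psi=y^{(1+\nu)/2}e^{-y^2/4-by/2}F$ leads to the biconfluent Heun equation

$$yF''+(\nu+1-by-y^2)F'+\big[(\mu-1-\tfrac\nu2)y+\lambda\big]F=0. \tag{2.4}$$

The coefficients of $F=\sum d_jy^j$ obey $(j+1)(j+1+\nu)d_{j+1}+(\lambda-jb)d_j+(\mu-\frac\nu2-j)d_{j-1}=0$. So $F$ is a polynomial of degree $N$ exactly when

$$\mu=N+1+\tfrac\nu2,\qquad P(b,\lambda)=0. \tag{2.5}$$

Here $P=P_{N+1}$ is defined by

$$P_{j+1}=(\lambda-jb)P_j-j(j+\nu)(N+1-j)P_{j-1},\qquad P_0=1,\quad P_{-1}=0. \tag{2.6}$$

Fix $N\ge1$, and let $D(b)$ be the discriminant of $P$ in $\lambda$. The part of $P$ of highest degree is $\prod_{j=0}^N(\lambda-jb)$, so $D$ has degree $N(N+1)$. Its coefficients are real. For real $b$, (2.6) is the recurrence of a Jacobi matrix, so the roots $\lambda$ are real and simple.

It is therefore enough to find $N(N+1)/2$ distinct zeros of $D$ in one half-plane. We shall construct that many curves of polynomial solutions, find a crossing on each, and show that these crossings have different values of $b$.

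**Solutions and their values.** For each integer $k$, Eq. (2.2) has a solution

$$\psi_k=y^{\pm\mu-1/2}e^{\mp(y^2/4+by/2)}\big(1+O(1/y)\big),\qquad \Big|\arg y-\frac{k\pi}2\Big|\le\frac{5\pi}8, \tag{2.7}$$

with upper signs for even $k$. It is entire in $(b,\mu,\lambda)$, and the estimate is uniform for bounded parameters [18, 9]. Let $\psi_o=y^{(1+\nu)/2}(1+O(y))$ be the Frobenius solution.

A ratio $f=\chi_1/\chi_2$ of independent solutions is locally univalent, with Schwarzian derivative $\{f,y\}=-2Q$. Every nonzero solution is proportional to $\chi_1-w\chi_2$ for one point $w$ of the Riemann sphere, which we call its *value*. The value of $\psi_k$ is the limit of $f$ along $\arg y=k\pi/2$.

Write $u_1,u_2,u_3$ for the values of $\psi_3,\psi_{-1},\psi_1$, and $v_1,v_2,v_3$ for those of $\psi_0,\psi_2,\psi_o$. With indices modulo 3, put

$$X_j=-\frac{(v_j-u_{j+2})(u_j-u_{j+1})}{(v_j-u_{j+1})(u_j-u_{j+2})}. \tag{2.8}$$

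These cross-ratios do not depend on $f$, and the differences in them may be replaced by Wronskians. By (2.7), $W(\psi_k,\psi_{k\pm1})=1$ for even $k$. One turn about the origin gives

$$W(\psi_o,\psi_{-1})=e^{2\pi i(\mu-\nu/2)}\,W(\psi_o,\psi_3). \tag{2.9}$$

Hence

$$X_1X_2X_3=e^{2\pi i(\mu-\nu/2)}. \tag{2.10}$$

**A family of surfaces.** Our pieces are ideal hyperbolic triangles, each lying in a disc of the Riemann sphere. To *join two triangles with parameter* $\zeta$, we insert between them the strip $0\le\operatorname{Im}\xi\le\operatorname{Im}\zeta$, with chart $w=e^\xi$. The lower triangle has vertices $\xi=\pm\infty,\,-i\pi/2$ in the disc $|\operatorname{Im}\xi|<\pi/2$. The upper one has vertices $\pm\infty,\ \zeta+i\pi/2$ in the disc $|\operatorname{Im}(\xi-\zeta)|<\pi/2$. Let

$$M=\{\zeta\in\mathbb C^3:\ \zeta_1+\zeta_2+\zeta_3=2\pi i(N+1),\ \operatorname{Im}\zeta_j>\pi/2\}. \tag{2.11}$$

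For $\zeta\in M$ we build a surface $S(\zeta)$ as follows.

- Take a triangle $T_0$ with vertices $u_1,u_2,u_3$ in counterclockwise order. Join a triangle $T_j$ to the side opposite $u_j$, with parameter $\zeta_j$, and call its new vertex $v_j$. In the inserted strip $\Pi_j$, $T_0$ is below, $u_{j+1}$ is at $+\infty$ and $u_{j+2}$ is at $-\infty$.
- Attach a half-plane $\operatorname{Im}\xi\ge0$ to each of the four free sides of $T_1$ and $T_2$.
- If $\nu\ge0$, join the two free sides of $T_3$ with parameter $2\pi i\nu$, matching $v_3$ with itself.
- If $\nu=-\frac12$, discard $T_3$ and the part of $\Pi_3$ above $\xi_0=\zeta_3-i\pi/2$. Fold the new boundary line by $\xi\mapsto2\xi_0-\xi$. The value $v_3$ is then the other fixed point of this involution in the $w$-sphere.

Let $\sigma$ be the metric that is hyperbolic on the triangles and equals $|d\xi|$ elsewhere. Let $\tilde S$ be the universal cover, or the double cover branched at $\xi_0$ if $\nu=-\frac12$. The charts continue to a locally univalent function $f$ on $\tilde S$. Its values at the vertices satisfy $X_j=e^{\zeta_j}$.

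A *round disc* is a domain of $\tilde S$ that $f$ maps conformally onto a disc. The *core* of a maximal round disc is the hyperbolic convex hull of the boundary points where $f^{-1}$ cannot be continued. We use the following form of Thurston's grafting theorem ([12]; see also [13, §4] and [14, §2]).

> The cores partition $\tilde S$ and depend only on $f$. For a surface glued as above, they are the triangles, merged across strips of width zero, and the horizontal lines inside the strips and half-planes. At each point, $\sigma$ equals the hyperbolic metric of the disc whose core contains that point. It does not exceed the hyperbolic metric of any other round disc containing the point.

**Each surface gives an equation (2.2).** Draw a semicircle of radius about $r$ in each half-plane, and connect the four semicircles across the remaining pieces. This loop has length $O(r)$. The annulus between it and a fixed loop has area $O(r^2)$ and, by the length–area method, modulus at least $c\log r$. For $\nu\ge0$, the end at $v_3$ is swept by loops of bounded length. There an annulus of depth $r$ has area $O(r)$ and modulus at least $cr$.

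Thus $S(\zeta)$ is the punctured plane $y\ne0$, or the plane with the fold point at $y=0$. By Teichmüller's estimate for the modulus of a ring [19], the $\sigma$-area of $1<|y|<R$ is bounded by a power of $R$. The area of $\epsilon<|y|<1$ is $O(\log(1/\epsilon))$.

Define $Q=-\frac12\{f,y\}$. Put $\hat Q=Q+1/(4y^2)$ if $\nu\ge0$, and $\hat Q=Q+3/(16y^2)$ if $\nu=-\frac12$. The function $\log y$, respectively $\sqrt y$, is univalent on round discs and on the half-planes. The Kraus–Nehari inequality [20] therefore gives

$$|\hat Q|\le\tfrac34\sigma^2\ \text{ everywhere},\qquad \Big|4\hat Q\Big(\frac{dy}{d\xi}\Big)^2-1\Big|\le\frac3{(\operatorname{Im}\xi)^2}\ \text{ on the half-planes}. \tag{2.12}$$

The first inequality and the area bounds show that $y^2Q$ is a polynomial.

We now identify the two singular points. Let $\nu\ge0$ and normalize $v_3=\infty$. The monodromy about $y=0$ is a rotation through $2\pi\nu$, or a nonzero translation if $\nu$ is an integer. The image under $f$ of a loop about this end turns through the angle $2\pi\nu$. So the exponents at $0$ differ by $\nu$, and $v_3$ is the value of $\psi_o$. For $\nu=-\frac12$, the same conclusions follow from the fold symmetry and the local univalence of $f$ in $\sqrt y$.

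If $Q\sim cy^d$ at infinity, then $f$ has $d+2$ asymptotic tracts per turn [18]. Our surface has four, at $v_1,u_3,v_2$ and $u_1\equiv u_2$, so $d=2$. Scale $y$ so that $c=\frac14$ and $v_1$ is the tract of the positive axis. Then $Q$ has the form (2.2), and the vertices carry the values $u_j,v_j$ defined before.

By (2.7), $\xi=\log(\psi_{k+1}/\psi_k)$ maps a region around the ray $\arg y=(2k+1)\pi/4$ conformally onto an upper half-plane. Its horizontal lines are cores from some height on. This proves:

> **(R)** For bounded $(b,\mu,\lambda)$ there is an $R$ such that the parts $|y|\ge R$ of these four rays lie in the four half-planes of $S(\zeta)$, one in each.

Surfaces with nearby $\zeta$ are related by a quasiconformal map of dilatation near 1, real-affine on the $\Pi_j$ and conformal elsewhere. So the coordinate $y$ and the function $Q$ vary continuously [19], and (R) shows that the numbering of the tracts is preserved. By (2.10), $\mu-\nu/2$ is an integer, so $\mu$ is constant on $M$.

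The continuous map $\zeta\mapsto(b,\lambda)$ has the holomorphic local left inverse $(\log X_j)$. By invariance of domain it is locally biholomorphic.

**The polynomial solutions.** For $z$ in the upper half-plane $\mathbb H$, put

$$L(z)=\Big(\log z,\ \log\Big(1-\frac1z\Big),\ \log\frac1{1-z}\Big). \tag{2.13}$$

The imaginary parts are the angles of the triangle $0,1,z$, and the components add up to $i\pi$. The triangle

$$\Delta=\{m\in\mathbb R^3:\ m_1+m_2+m_3=N-1,\ m_j>-\tfrac18\} \tag{2.14}$$

contains $N(N+1)/2$ integer points. For each of them consider the curve

$$\zeta=2\pi i\,m+i\pi(1,1,1)+L(z), \tag{2.15}$$

together with its analytic continuations within $M$.

Normalize $(u_1,u_2,u_3)=(0,z,1)$. Then (2.8) gives $v_1=v_2=v_3=\infty$, so $\psi_0,\psi_2,\psi_o$ are proportional. The corresponding $F$ is entire, and (2.7) describes its growth in all directions. Hence $F$ is a polynomial of degree $\mu-1-\nu/2$. Its zeros are the poles of $f$ on $S(\zeta)$.

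We count these poles at $z=e^{i\pi/3}$. One is the centre of $T_0$, whose disc is the exterior of the circle through $0,z,1$. The strip $\Pi_j$ contains the poles $\xi=\zeta_j+i\pi/2-2\pi ik$ with $1\le k\le m_j$. The remaining pieces have $\infty$ as a vertex and contain none. The total is $N$. Therefore $\mu=N+1+\nu/2$ throughout $M$, and $P(b,\lambda)=0$ on all the curves (2.15).

**The main inequality.** Let $\delta=\partial\zeta/\partial\lambda$ at fixed $b$, so that $\delta_1+\delta_2+\delta_3=0$. We prove that $\operatorname{Im}(\delta_2\bar\delta_3)>0$ on $M$.

Replace $\lambda$ by $\lambda+t$ with $t$ real. For each triangle $T$, choose $f_t$ so that the three values at its vertices do not move. On an adjacent strip or half-plane, with $f_0=e^\xi$, put $V_T=\partial_t\log f_t|_{t=0}$, the derivative being taken at fixed $y$. This is holomorphic in $\xi$.

If $T$ is below a strip and $T'$ is above it, then $V_T-V_{T'}$ is the logarithmic derivative of their cross-ratio. It equals $\delta_j$ on $\Pi_j$. It vanishes on the strip at $v_3$, because $\nu$ is fixed. Thus $V'=dV_T/d\xi$ does not depend on $T$. For $\nu=-\frac12$ we define $V_{T_3}$ by keeping $u_1,u_2,v_3$ fixed, which makes it odd under the fold.

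Let $p$ be a vertex of $T$ belonging to $\psi_k$, and place it at $\infty$. Then $f_t=A(t)\psi_{k+1}/\psi_k+C(t)$. By (2.7),

$$\partial_t\log f_t|_{t=0}=r(T,p)+O(1/y),\qquad r(T,p)=A'(0)/A(0).$$

So $V_T$ tends to $r(T,p)$ at an end $p=+\infty$ of a strip, and to $-r(T,p)$ at an end $p=-\infty$. On a half-plane $C=0$, and $V_T$ has a single limit at infinity. Since $|\xi|\sim|y|^2/2$, Cauchy's formula gives $V',V''=O(|\xi|^{-3/2})$. At the end $v_3$, the expression $f_t=A(t)\int\psi_o^{-2}dy+C(t)$ gives a limit in the same way, with errors exponentially small in $\operatorname{Re}\xi$.

Write $\eta=\operatorname{Im}\xi$ and define a real function on $S(\zeta)$ by

$$h=\begin{cases}\operatorname{Re}V'&\text{on strips and half-planes},\\[2pt] \operatorname{Re}V'+\tan(\eta-\eta_0)\operatorname{Im}V_T&\text{on a triangle $T$ with a side on }\eta=\eta_0.\end{cases} \tag{2.16}$$

On $T$, this is the variation of the logarithm of the hyperbolic metric pulled back by $f_t$. So it does not depend on the side chosen, and Liouville's equation gives $\nabla^2h=2\sigma^2h$. On the other pieces $h$ is harmonic. It is continuous across each side, and $\partial_\eta h$ in the triangle exceeds its value in the strip by $\operatorname{Im}V_T$.

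Apply Green's formula to every piece, truncated near its ends. The terms on the cuts tend to zero by the estimates above. We obtain

$$\mathcal E:=\iint|\nabla h|^2+2\iint_{\text{triangles}}\sigma^2h^2=\sum\Big(\int_{\text{bottom}}h\operatorname{Im}V_T-\int_{\text{top}}h\operatorname{Im}V_{T'}\Big). \tag{2.17}$$

The sum runs over strips and half-planes, the latter having no top. On a folded line, both $h\,\partial_\eta h$ and $h\operatorname{Im}V_{T_3}$ are odd, so (2.17) holds unchanged.

On a strip or half-plane $h=\partial_\eta\operatorname{Im}V_T$. Green's formula for $\operatorname{Im}V_T$ therefore turns (2.17) into

$$\mathcal E+\sum\iint|V'|^2=\sum_{j=1}^3\operatorname{Im}\delta_j\,\operatorname{Re}(r_{j+1}+r_{j+2}),\qquad r_j=r(T_0,u_j). \tag{2.18}$$

The left side is positive. Otherwise $V_T$ would be constant, and $\{f_t,y\}$ would not change to first order, contrary to $\partial_tQ=-1/y$.

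The relation $V_{T_j}=V_{T_0}-\delta_j$ gives

$$r(T_j,u_{j+1})=r_{j+1}-\delta_j,\qquad r(T_j,u_{j+2})=r_{j+2}+\delta_j.$$

These two numbers are equal. For $j=1,2$, the half-planes show that both equal $-r(T_j,v_j)$. For $j=3$, equality follows from $V_T=V_{T'}$ on the strip at $v_3$, or from oddness under the fold.

Hence $r_{j+1}-r_{j+2}=2\delta_j$. Up to a common constant, which does not affect (2.18), we have $(r_1,r_2,r_3)=(0,-2\delta_3,2\delta_2)$. The right side of (2.18) is then $2\operatorname{Im}(\delta_2\bar\delta_3)$, which proves the inequality. Equivalently,

$$\delta\parallel(\tau-1,\,1,\,-\tau),\qquad\text{where }\ \tau=-\delta_3/\delta_2\ \text{ maps $M$ holomorphically into }\mathbb H. \tag{2.19}$$

**A bound on $\zeta$.** Next we prove:

> **(B)** If $b$ is bounded along a sequence in $M$, then so is $\zeta$.

The imaginary parts are bounded by (2.11), so only $\operatorname{Re}\zeta$ is in question. We pass to subsequences freely.

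Suppose first that $\lambda\to\infty$. Put $\Lambda=|\lambda|^{1/3}$ and $y=\Lambda x$. We may assume that

$$4\Lambda^{-2}\hat Q\to q(x)=x^2-\frac{4\omega}x,\qquad|\omega|=1.$$

The three segments from $0$ to the zeros of $q$ are straight in the coordinate $\int\!\sqrt q\,dx$. Their directions in this coordinate are distinct modulo $\pi$. Choose one that is not horizontal, and let $x_0$ be its midpoint.

The strips have bounded width, and each point of an ideal triangle is within a fixed distance of the union of any two sides. So every point of $S(\zeta)$ lies within a bounded $\sigma$-distance of a half-plane, or on a loop of bounded length about $y=0$. By (2.12), a path of bounded $\sigma$-length from $x_0$ has diameter $O(\Lambda^{-2})$ in the variable $x$. This excludes the loop. Thus some point $\xi_*$ of a half-plane has $x(\xi_*)\to x_0$.

By (2.12), the maps $s\mapsto x(\xi_*+\Lambda^2s)$ are locally bounded on $\mathbb H$ and equicontinuous at $s=0$. A limit $\phi$ satisfies $\phi(0)=x_0$ and $q(\phi)\phi'^2=1$. It omits $0$ by Hurwitz's theorem, and it omits the zeros of $q$ by this equation. But some ray from $s=0$ in $\mathbb H$ is mapped along one half of the chosen segment, and it reaches $0$ or a zero of $q$. This is a contradiction.

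We may therefore assume that $(b,\lambda)$ converges. We choose the functions $f$ to converge too. By (R), a side of $T_0$ cannot pass from one tract to another inside $|y|>R$. It meets $|y|=R$ at a point of bounded argument.

For large fixed $R$, $\sigma$ is bounded below at this point by (2.12). It is also bounded above, since the limit of $f$ is locally univalent and provides round discs of a fixed size. Parametrize the disc of $T_0$ by the unit disc, sending $0$ to this point and $(-1,1)$ to the side. In the coordinate $\log y$, respectively $\sqrt y$, these univalent maps converge to a univalent map.

Their compositions with $f$ are Möbius maps with a nonconstant limit. So the values at the two ends of the side have distinct limits. Thus $u_1,u_2,u_3$ remain distinct in the limit. The Wronskians $W(\psi_k,\psi_{k+1})\neq0$ and Eq. (2.9) then show that $v_j$ remains distinct from $u_{j+1}$ and $u_{j+2}$. Each $X_j=e^{\zeta_j}$ has a finite nonzero limit, which proves (B).

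**One crossing on each curve.** We now let the translation in (2.15) vary over

$$M^*=\{G\in\mathbb C^3:\ \textstyle\sum_j\operatorname{Re}G_j=0,\ \operatorname{Im}G\in2\pi\Delta\}.$$

For $G\in M^*$ define

$$\zeta(G,z)=G+i\pi(1,1,1)+L(z),\qquad g(z)=\tau\big(\zeta(G,z)\big). \tag{2.20}$$

Then $g$ maps $\mathbb H$ into itself. It continues, with values in $\mathbb H$, as long as all $\operatorname{Im}L_j>-\pi/4$. In particular it continues across the real axis away from $0,1,\infty$. It also continues to the sector $-\pi/8<\arg z<9\pi/8$ for large $|z|$.

Suppose that $g$ has no fixed point in $\mathbb H$. By Wolff's theorem [21], there is a boundary point all of whose horodiscs are invariant under $g$. We exclude each possibility.

- At a real point other than $0,1$, the map $g$ is continuous with a value in $\mathbb H$. Small horodiscs there are not invariant.
- At $\infty$, invariance gives $\operatorname{Im}g(it)\ge t$. The Schwarz–Pick lemma in the sector of opening $5\pi/4$ gives $\operatorname{Im}g(it)=O(t^{4/5})$.
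- The points $0$ and $1$ reduce to $\infty$ by the map $z\mapsto1-1/z$, which permutes the components of $L$ cyclically.

So $g$ has a fixed point $z(G)$. Since $g$ sends real points into $\mathbb H$, it is not an automorphism. The fixed point is therefore unique, and $|g'|<1$ there. By the implicit function theorem, $z(G)$ is holomorphic in $G$.

From (2.13) we have $L'(z)\parallel(z-1,1,-z)$. By (2.19), the equation $g(z)=z$ says that the curve $\zeta(G,\cdot)$ is tangent to a level set of $b$. Put

$$\beta(G)=b\big(\zeta(G,z(G))\big),\qquad B(m)=\beta(2\pi i\,m)\quad(m\in\Delta). \tag{2.21}$$

For integer $m$, the polynomial $P$ vanishes along the curve. At $z(G)$ the tangent is nonzero and points in the $\lambda$-direction. So $\partial P/\partial\lambda=0$ there, and $D(B(m))=0$.

**The crossings are distinct.** Since $db(L')=0$ at $z(G)$, differentiating (2.21) gives $d\beta=db$. Hence $d\beta\ne0$, and its kernel is the complex line spanned by $(z-1,1,-z)$, with $z=z(G)\in\mathbb H$. This line contains no nonzero real vector. It follows that

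$$G\longmapsto\big(\beta(G),\ \operatorname{Im}G/2\pi\big)$$

is a local diffeomorphism from $M^*$ to $\mathbb C\times\Delta$.

This map is proper. Indeed, if $\beta$ is bounded, then (B) bounds $\zeta(G,z(G))$. This point has $\operatorname{Im}\zeta_j>3\pi/4$, so it stays in a compact subset of $M$. Then $z(G)=\tau(\zeta)$ stays in a compact subset of $\mathbb H$, and $G$ is bounded.

A proper local diffeomorphism is a covering. Since $M^*$ is connected and $\mathbb C\times\Delta$ is simply connected, our map is a diffeomorphism. Each level set of $\beta$ is therefore a graph $G=x(m)+2\pi i\,m$ over the whole of $\Delta$, with $x(m)$ real.

Suppose that $B(m)=B(m')$ with $m\ne m'$, and put $d=m'-m$. On this level set, $x(m)=x(m')=0$. Move along the graph above the segment $m+td$, $0\le t\le1$. The velocity $\dot G=\dot x+2\pi i\,d$ equals $\kappa\,(z-1,1,-z)$ for some $\kappa\ne0$. Thus

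$$2\pi\frac{d}{dt}(d_2x_3-d_3x_2)=\operatorname{Im}\big(\dot G_2\overline{\dot G_3}\big)=|\kappa|^2\operatorname{Im}z>0. \tag{2.22}$$

So $x$ cannot vanish at both ends of the segment, and $B$ is injective. It is also an immersion, because the kernel of $d\beta$ contains no nonzero imaginary vector.

**The crossings lie in one half-plane.** No point of the curves (2.15), or of their continuations in $M$, has real $b$. At such a point $\lambda$ would be real, so $y\mapsto\bar y$ would permute the cores. A horizontal line of $\Pi_3$ joins the tracts of $\psi_{-1}$ and $\psi_3$. Its image would join those of $\psi_1$ and $\psi_{-3}$. These ends alternate, so two different cores would cross, which is impossible.

Let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be the unit vectors, and continue (2.15) across the real interval where $\operatorname{Im}L_i=\pi$. If $\gamma_1,\gamma_2,\gamma_3$ are the angles of the triangle $0,1,z$, the continuation has

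$$\operatorname{Im}\zeta_k=\pi-\gamma_k+2\pi(m+\mathbf e_i)_k.$$

So two labels with $m+\mathbf e_i=m'+\mathbf e_j$, $i\ne j$, have a common continuation. It lies in $M$ wherever the angle with the remaining index is less than $\pi/2$. That region is connected and borders both real intervals.

Such moves connect all integer points of $\Delta$. Hence $\operatorname{Im}B(m)$ has the same sign for all of them. Replacing $B$ by $\bar B$ if necessary, we take this sign positive.

Finally, the mirror image of $S(\zeta)$ is $S(-\bar\zeta_2,-\bar\zeta_1,-\bar\zeta_3)$. The reflection is $y\mapsto-\bar y$, and it changes $b$ into $-\bar b$. It exchanges the curves with labels $(m_1,m_2,m_3)$ and $(m_2,m_1,m_3)$, and it preserves tangency to the level sets of $b$.

We have found $N(N+1)/2$ distinct zeros of $D$ in the upper half-plane. With their conjugates they exhaust the degree of $D$. This proves our result.

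**Theorem.** *Let $N\ge1$, and let $\nu\ge0$ or $\nu=-\frac12$. The discriminant $D(b)$ of the energy relation (2.5) has exactly $N(N+1)$ zeros, all simple and nonreal. There is a smooth embedding $B$ of the triangle $\Delta$ into $\mathbb C$ such that the zeros in the upper half-plane are precisely*

$$B(m_1,m_2,m_3),\qquad m_j\in\{0,1,2,\dots\},\quad m_1+m_2+m_3=N-1.$$

*They satisfy $B(m_2,m_1,m_3)=-\overline{B(m_1,m_2,m_3)}$. In particular, exactly $\lceil N/2\rceil$ of them are purely imaginary.*

Fixing $m_3$ gives rows of $N,N-1,\dots,1$ points, as observed in [8]. A root of $P$ of multiplicity $r$ contributes at least $r-1$ to the order of vanishing of $D$. So at each crossing exactly one pair of levels meets, and the two levels separate as $\pm(b-b_0)^{1/2}$. Every local monodromy is a single transposition.

The theorem also settles the question of closed formulas. A factorization of $P$ would put the square of a nonconstant resultant into $D$, so $P$ is irreducible. Its Galois group over $\mathbb C(b)$ is transitive and generated by transpositions, hence it is the full symmetric group $S_{N+1}$. The energies are expressible by radicals in the coupling only for $N\le3$.

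For $c_v=4$, $\nu=0$ and $N=n+1$, the first condition in (2.5) is the constraint of [3], with $a_v$ in place of the $a_v^2$ printed there. The energy formula of [3] reads $\lambda=(N+1)b$. It satisfies $P=0$ for at most $N+1$ values of $b$, since $P(b,(N+1)b)$ has leading term $(N+1)!\,b^{N+1}$.

Some restriction on $\nu$ is necessary. For $N=2$ we have $P=(\lambda-b)^3-(b^2+6+4\nu)(\lambda-b)-2b$, which has a triple root at $b=0$, $\nu=-\frac32$. Our result concerns only the $N+1$ polynomial levels. We have not proved the further conjectures of [8] on the limiting shape of the array, or on which particular transposition belongs to each vertical loop.

## References

[1] H. Sobhani, H. Hassanabadi, W. S. Chung, *Eur. Phys. J. C* **78**, 106 (2018).

[2] F. A. Cruz Neto, L. B. Castro, arXiv:1804.03012 (2018).

[3] H. Sobhani, H. Hassanabadi, W. S. Chung, Reply to the Comment [2], arXiv preprint (April 2018).

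[4] A. V. Turbiner, *Commun. Math. Phys.* **118**, 467 (1988).

[5] C. M. Bender, G. V. Dunne, *J. Math. Phys.* **37**, 6 (1996).

[6] P. Amore, F. M. Fernández, arXiv:2007.03448 (2020).

[7] A. Eremenko, A. Gabrielov, arXiv:0904.1714 (2009).

[8] B. Shapiro, M. Tater, arXiv:1611.06313 (2016).

[9] D. Guzzetti, D. Rachenkov, arXiv:2606.30357 (2026).

[10] A. Eremenko, A. Gabrielov, *Commun. Math. Phys.* **287**, 431 (2009).

[11] V. Fock, A. Goncharov, *Publ. Math. IHÉS* **103**, 1 (2006).

[12] R. S. Kulkarni, U. Pinkall, *Math. Z.* **216**, 89 (1994).

[13] D. Dumas, *Complex projective structures*, arXiv:0902.1951 (2009).

[14] S. Gupta, M. Mj, arXiv:1904.03804 (2019).

[15] S. Ghosh, S. Gupta, arXiv:2311.14299 (2023).

[16] K. P. Scannell, M. Wolf, *J. Amer. Math. Soc.* **15**, 893 (2002).

[17] D. Dumas, M. Wolf, *Geom. Topol.* **12**, 351 (2008).

[18] Y. Sibuya, *Global Theory of a Second Order Linear Ordinary Differential Equation with a Polynomial Coefficient* (North-Holland, 1975).

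[19] L. V. Ahlfors, *Lectures on Quasiconformal Mappings*, 2nd edition (AMS, 2006).

[20] O. Lehto, *Univalent Functions and Teichmüller Spaces* (Springer, 1987).

[21] J. H. Shapiro, *Composition Operators and Classical Function Theory* (Springer, 1993).
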